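\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\bX{\boldsymbol X}
\newcommand\bY{\boldsymbol Y}
\newcommand\bx{\boldsymbol x}
\newcommand\by{\boldsymbol y}
\newcommand\cm{\boldsymbol\nu^*}
\newcommand\cmn{\boldsymbol\nu^*_n}
\newcommand\slb{\widehat{\boldsymbol\mu}^*_n}
\newcommand\djb{\widehat{\boldsymbol\nu}^*_n}
\newcommand\exc{\mathcal E}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\cst{\mathrm{cst}}
\newcommand\cov{\mathrm{Cov}}
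\newcommand\am{\mathsf a}
\newcommand\cR{\mathcal R(r_n,u_n)}
\newcommand\cS{\mathcal S(r_n,u_n)}
\newcommand\cM{\mathcal M(r_n,u_n)}
\newcommand\cB{\beta^*(k_n)}
\newcommand\dto{\stackrel{\rm d}{\longrightarrow}}
\newcommand\pto{\stackrel{\pr}{\longrightarrow}}

\begin{document}
\title{Sliding blocks estimators of cluster functionals:\\ asymptotic normality without ordering or entropy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blocks estimators of cluster indices use an order statistic as their threshold. The available central limit theorems require the rescalings of the cluster functional to be linearly ordered or to have small entropy. We remove this requirement. Sliding and disjoint blocks estimators are asymptotically normal, and asymptotically equivalent, for almost everywhere continuous functionals with a uniformly square integrable envelope. The passage from deterministic to random thresholds needs only the mixing rate $\beta_j=O(1/j)$, and it can fail at every slower rate.
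\end{abstract}

\section{Introduction}
Let $\bX=\{\bX_j,j\in\Z\}$ be a stationary, regularly varying time series in $\R^d$. Its large values come in clusters, and a cluster index measures one feature of a typical cluster. Fix a norm $|\cdot|$ and write $\overline F(x)=\pr(|\bX_0|>x)$. Take thresholds $u_n$ and block lengths $r_n$ such that, with $w_n=\overline F(u_n)$, the numbers $k_n=nw_n$ are integers and
\begin{equation}
r_n\to\infty\;,\qquad k_n\to\infty\;,\qquad r_nw_n\to0\;. \tag{$\cR$}
\end{equation}
Let $H$ be a shift-invariant functional on sequences. It acts on a block $\bX_{i,j}=(\bX_i,\dots,\bX_j)$ after padding with zeros. The cluster index of $H$ is
\[
\cm(H)=\lim_{n\to\infty}\cmn(H)\;,\qquad \cmn(H)=\frac{\E[H(\bX_{1,r_n}/u_n)]}{r_nw_n}\;.
\]
The extremal index, the cluster size probabilities and the stop-loss, large deviation and ruin indices are of this form. With $\widehat u_n$ the $(k_n+1)$-th largest of $|\bX_1|,\dots,|\bX_n|$, the sliding and the disjoint blocks estimators are
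\[
\slb(H)=\frac1{r_nk_n}\sum_{i=0}^{n-r_n}H\Big(\frac{\bX_{i+1,i+r_n}}{\widehat u_n}\Big)\;,\qquad
\djb(H)=\frac1{k_n}\sum_{i=1}^{[n/r_n]}H\Big(\frac{\bX_{(i-1)r_n+1,ir_n}}{\widehat u_n}\Big)\;.
\]

Cissokho and Kulik \cite[Theorem 4.3]{CK} proved that $\slb(H)$ is asymptotically normal, with the same variance as $\djb(H)$. They assume that $H$ is bounded and that the functionals $H_s=H(\cdot/s)$, $s$ near $1$, are linearly ordered. They point out that the ordering can be traded for a VC-type condition, and they ask for an extension to unbounded $H$. Conditions on the class $\{H_s\}$ are used because the proof obtains a functional limit theorem in $s$ and then substitutes $s=\widehat u_n/u_n$. The general theory of \cite{DR,DN} and the other results on random thresholds that we know of impose conditions of the same kind; see Section~\ref{sec:existing}.

Our goal is to show that no such condition is needed. The main result, Theorem~\ref{thm:main}, has no assumption on the order or the complexity of $\{H_s\}$. It covers unbounded functionals, has weaker mixing assumptions than \cite{CK}, and shows that $\slb(H)-\djb(H)=o_P(k_n^{-1/2})$. It cannot be obtained from a functional limit theorem, since for some of the functionals it covers the empirical process is not tight even for i.i.d.\ data (Proposition~\ref{prop:nottight}).

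Instead we prove that the order statistic behaves like a typical observation near $u_n$: it avoids any small set of exceptional observations. This gives a transfer principle from deterministic to random thresholds (Theorem~\ref{thm:transfer}), valid whenever $\beta_j=O(1/j)$. One might hope that absolute regularity alone suffices. It does not, and Theorem~\ref{thm:sharp} shows that our condition on $\beta_j$ is the exact one, for each intermediate sequence $k_n$.

Section~\ref{sec:prel} collects the notation and defines the classes of functionals. The results are stated in Section~\ref{sec:clt} and discussed in Section~\ref{sec:comments}. Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
For a sequence $\bx$ put $\|\bx\|_\infty=\bx^*=\sup_j|\bx_j|$, $\bx^*_{i,j}=\max_{i\le l\le j}|\bx_l|$ and $\|\bx\|_1=\sum_j|\bx_j|$. We write $\ell_0$ for the sequences tending to zero and $\ell_1$ for the summable ones. Set
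\[
\exc(\bx)=\sum_j\ind{|\bx_j|>1}\;,\qquad T_\epsilon\bx=\{\bx_j\ind{|\bx_j|>\epsilon},j\in\Z\}\;.
\]
The strong mixing and absolute regularity coefficients between $\sigma(\bX_t,t\le0)$ and $\sigma(\bX_t,t\ge j)$ are denoted by $\am_j$ and $\beta_j$, so that $\am_j\le\beta_j$. All results remain valid when $n$ is restricted to an infinite set of sample sizes.

\subsection{Tail process and cluster measure}
Let $\alpha$ be the tail index and $\bY$ the tail process of $\bX$, that is, the finite-dimensional limit of $\bX/x$ given $|\bX_0|>x$ \cite{BS}. We use two conditions from \cite{CK}. The first is that for all $s,t>0$,
\begin{equation}
\lim_{m\to\infty}\limsup_{n\to\infty}\frac1{w_n}\sum_{j=m}^{r_n}\pr(|\bX_0|>u_ns,|\bX_j|>u_nt)=0\;. \tag{$\cS$}
\end{equation}
The second is that for all $c>0$,
\begin{equation}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\cmn(\|\bx-T_\epsilon\bx\|_1>c)=0\;. \tag{ANSJB}
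\end{equation}
Under $\cR$ and $\cS$ there is a nonzero, $\alpha$-homogeneous measure $\cm$ on $\ell_0$, the cluster measure, which is finite on the sets $\{\bx^*>c\}$, $c>0$, and satisfies
\begin{equation}\label{eq:vague}
\cmn(G)\to\cm(G)
\end{equation}
for every bounded, shift-invariant $G$ that vanishes near zero and is $\cm$-a.e.\ continuous in the uniform norm. See \cite[Theorem 6.2.5]{KS} or \cite[Proposition 3.4]{CK}. If ANSJB holds as well, then $\cm(\|\bx\|_1>c)<\infty$ for all $c>0$, and $\cm$ is carried by $\ell_1$ \cite[Lemma 3.8]{CK}.

\subsection{Classes of functions}
Fix $0<s_0<1<t_0$.
\begin{definition}
For $p\in\{1,\infty\}$, $\mathcal H_p$ is the class of measurable shift-invariant functionals $H$ (on $\ell_1$ if $p=1$, on $\ell_0$ if $p=\infty$) such that:
\begin{enumerate}
\item[(H1)] $H$ vanishes on a ball $\{\|\bx\|_p\le c\}$, $c>0$, and is $\cm$-a.e.\ continuous for $\|\cdot\|_p$;
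\item[(H2)] there is a measurable $\overline H\ge\sup_{s\in[s_0,t_0]}|H_s|$ with
$\lim_{A\to\infty}\limsup_{n}\cmn(\overline H{}^2\ind{\overline H>A})=0$.
\end{enumerate}
\end{definition}
Both classes are vector spaces, $\mathcal H_\infty\subset\mathcal H_1$, and (H2) is automatic for bounded $H$.

Under $\cS$ we have $\exc\in\mathcal H_\infty$. Indeed, if a block has $N>4m$ exceedances of $u_ns$, then at least $N^2/2$ ordered pairs of them are at distance $m$ or more. Hence
\begin{equation}\label{eq:excUI}
\cmn(\exc_s^2\ind{\exc_s>4m})\le\frac4{w_n}\sum_{j=m}^{r_n}\pr(|\bX_0|>u_ns,|\bX_j|>u_ns)\;.
\end{equation}

The classes $\mathcal A$ and $\mathcal B$ of \cite{CK} consist of bounded functionals and lie in $\mathcal H_\infty$ and $\mathcal H_1$, respectively. Here we read their continuity requirement as $\cm$-a.e.\ continuity, which is what the convergence of $\cmn(H)$ uses. For $H=\ind{K>1}\in\mathcal B$, with $K$ Lipschitz on $\ell_1$, it holds if $\cm(K=1)=0$, in particular if $K$ is homogeneous.

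\section{Central limit theorem for blocks estimators}\label{sec:clt}
\subsection{Weak dependence assumptions}
We separate the assumption used at deterministic thresholds from the one used to pass to $\widehat u_n$.
\begin{definition}
Condition $\cM$ holds if one of the following does:
\begin{enumerate}
\item[(i)] $(n/r_n)\,\am_{[r_n/2]}\to0$;
\item[(ii)] $\sum_{j\ge[r_n/2]}\am_j=o(w_n)$, and $|H(\bx)|\le\cst\cdot\#\{j:\bx_j\ne0\}$.
\end{enumerate}
\end{definition}
The growth restriction in (ii) is met by $\exc$ and by all bounded $H\in\mathcal H_p$.
\begin{definition}
Condition $\cB$ holds if for some $A_0>0$,
\[
\limsup_{n\to\infty}\sqrt{k_n}\;\beta_{\lceil A_0n/\sqrt{k_n}\rceil}<\infty\;.
\]
\end{definition}
This condition implies $\beta_j\to0$. It holds for every intermediate sequence $k_n$ if $\beta_j=O(1/j)$. The usual assumption, $(n/r_n)\beta_{l_n}\to0$ for some $l_n=o(r_n)$, implies both $\cM$(i) and $\cB$.

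\subsection{Main result}
Let $\mathbb G$ be the centred Gaussian process on $L^2(\cm)$ with covariance $\cm(H\widetilde H)$. The value of the cluster index at a finite threshold $x$ is
\[
\theta_n(x)=\frac{\E[H(\bX_{1,r_n}/x)]}{r_n\overline F(x)}\;.
\]
We need the atoms of $|\bX_0|$ near $u_n$ to be small, as they are if $\overline F$ is continuous:
\begin{equation}\label{eq:atoms}
\sup_{s\in(s_0,t_0)}n\,\pr(|\bX_0|=u_ns)=o(\sqrt{k_n})\;.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\bX$ be stationary and regularly varying, and assume $\cR$, $\cS$, $\cM$, $\cB$ and \eqref{eq:atoms}. Let $H\in\mathcal H_\infty$, or let ANSJB hold and $H\in\mathcal H_1$. Then
\begin{gather}
\sqrt{k_n}\,\{\slb(H)-\theta_n(\widehat u_n)\}\dto\mathbb G(H-\cm(H)\exc)\;,\label{eq:clt}\\
\sqrt{k_n}\,\{\slb(H)-\djb(H)\}\pto0\;.\label{eq:equiv}
\end{gather}
If in addition $\sqrt{k_n}\sup_{s\in(s_0,t_0)}|\theta_n(u_ns)-\cm(H)|\to0$, then $\theta_n(\widehat u_n)$ can be replaced with $\cm(H)$ in \eqref{eq:clt}.
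\end{theorem}

\begin{remark}
Theorem 4.3 of \cite{CK} is a special case. Its mixing condition includes $\beta_j=O(j^{-\nu})$, $\nu>1$, and $r_n^{1+\nu}/n\to\infty$, which give $\cB$ and $\cM$(i). Its two bias conditions say that, uniformly on $[s_0,t_0]$,
\[
\overline F(u_ns)/w_n=s^{-\alpha}+o(k_n^{-1/2})\;,\qquad \cmn(H_s)=s^{-\alpha}\cm(H)+o(k_n^{-1/2})\;.
\]
The first implies \eqref{eq:atoms}, and their ratio gives the bias condition above.
\end{remark}

\subsection{Deterministic and random thresholds}
The key step is a statement of independent interest. Put $W_i=\bX_{i+1,i+r_n}/u_n$. Let $\omega_i=1/r_n$ (sliding blocks) or $\omega_i=\ind{r_n\text{ divides }i}$ (disjoint blocks). For an interval of integers $I$ define
\[
S_I(f)=\sum_{i\in I}\omega_i\{f(W_i)-\E[f(W_i)]\}\;,\qquad S(f)=S_{[0,n-r_n]}(f)\;.
\]
To accommodate atoms, take i.i.d.\ uniform variables $\upsilon_j$ independent of $\bX$ and set
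\[
U_j=\overline F(|\bX_j|)+\upsilon_j\{\overline F(|\bX_j|-)-\overline F(|\bX_j|)\}\;,\qquad N_m(p)=\sum_{j=1}^m\ind{U_j\le p}\;.
\]
Then $U_j$ is uniform. Almost surely $\ind{U_j\le\overline F(x)}=\ind{|\bX_j|>x}$ and $|\bX_j|=Q(U_j)$, where $Q(p)=\inf\{x:\overline F(x)\le p\}$. The next two conditions involve only one deterministic threshold at a time.
\begin{enumerate}
\item[(D1)] There is $\sigma>0$ such that, whenever $p_n\sim w_n$, $m_n\le n$ and $m_nw_n\to\infty$,
\[
(m_nw_n)^{-1/2}\{N_{m_n}(p_n)-m_np_n\}\dto\mathcal N(0,\sigma^2)\;.
\]
\item[(D2)] For every $\delta_n\to0$ there are measurable $R_n\ge\sup_{|s-1|\le\delta_n}|H_s-H|$ with $\cmn(R_n)\to0$ such that $S_{I_n}(f_n)=o_P(\sqrt{k_n})$ for all deterministic choices of intervals $I_n\subset[0,n-r_n]$ and of $f_n\in\{R_n\}\cup\{H_s-H:|s-1|\le\delta_n\}$.
\end{enumerate}

\begin{theorem}\label{thm:transfer}
Let $\bX$ be stationary and regularly varying, and let $H$ be measurable. Under $\cR$, $\cB$, (D1) and (D2),
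\[
S(H_s-H)\big|_{s=\widehat u_n/u_n}=o_P(\sqrt{k_n})\;.
\]
\end{theorem}

Condition $\cB$ cannot be weakened in either theorem.

\begin{theorem}\label{thm:sharp}
Let $k_n,r_n\to\infty$ be integers with $r_nk_n/n\to0$, and put $u_n=n/k_n$. Let $b_j>0$ be nonincreasing and such that
\begin{equation}\label{eq:slow}
\limsup_{n\to\infty}\sqrt{k_n}\;b_{\lceil An/\sqrt{k_n}\rceil}=\infty\quad\text{for every }A>0\;.
\end{equation}
Then there exist a stationary, regularly varying, absolutely regular series with $\pr(X_0>x)=1/x$, $x\ge1$, and $\beta_j\le b_j$ for all $j\ge1$, and a functional $H(\bx)=\sum_jh(x_j)$, with $h$ continuous and compactly supported in $(1,\infty)$, such that the following holds along an infinite set of sample sizes. Conditions $\cS$, $\cM$, (D1) and (D2) are satisfied and $\theta_n(x)=\cm(H)$ for all $x\ge1$, but
\[
\sqrt{k_n}\,\{\slb(H)-\cm(H)\}\pto+\infty\;.
\]
Sequences $k_n,r_n$ as above exist whenever $jb_j$ is unbounded.
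\end{theorem}

\subsection{Examples}
\begin{example}[Arbitrary cluster events]
Let $B\subset\ell_0$ be a shift-invariant Borel set, bounded away from zero, with $\cm(\partial B)=0$. Then $\mathbf 1_B\in\mathcal H_\infty$, and nothing is required of the dilations $sB$. By \cite[Remark 4.4]{CK}, the limiting variance in \eqref{eq:clt} is
\[
\cm(B)\{1-2\pr(\bY\in B)\}+\cm(B)^2\sum_{j\in\Z}\pr(|\bY_j|>1)\;.
\]
\end{example}
\begin{example}[Unbounded functionals]
Let $H$ be shift-invariant and $\cm$-a.e.\ continuous in the uniform norm. Suppose that $|H(\bx)|\le\cst\,\{\exc_c(\bx)+(\bx^*)^\gamma\ind{\bx^*>c}\}$ with $c>0$ and $0<\gamma<\alpha/2$. By Karamata's theorem,
\[
\cmn\big((\bx^*)^{2\gamma}\ind{\bx^*>A}\big)\le\frac{\E[|\bX_0/u_n|^{2\gamma}\ind{|\bX_0|>Au_n}]}{w_n}\to\frac{\alpha A^{2\gamma-\alpha}}{\alpha-2\gamma}\;.
\]
With \eqref{eq:excUI} this gives $H\in\mathcal H_\infty$, so Theorem~\ref{thm:main} applies under $\cM$(i). The range of $\gamma$ is optimal, since $(\bx^*)^{\alpha/2}\ind{\bx^*>1}\notin L^2(\cm)$.
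\end{example}

\section{Comments and extensions}\label{sec:comments}
\subsection{Failure of the functional limit theorem}
No ordering, VC or bracketing condition that yields tightness in $s$ can cover Theorem~\ref{thm:main}.
\begin{proposition}\label{prop:nottight}
Let the $X_j$ be i.i.d.\ standard Pareto and assume $\cR$. There is a functional $H(\bx)=\sum_jh(x_j)$, with $h$ continuous and compactly supported in $(1,\infty)$, to which Theorem~\ref{thm:main} applies, and for which, along a subsequence,
\[
k_n^{-1/2}\sup_{0\le\log s\le k_n^{-1/2}}S(H_s)\pto+\infty\;.
\]
\end{proposition}

\subsection{Existing results}\label{sec:existing}
\paragraph{Random thresholds.}
Drees and Rootz\'en \cite{DR} for disjoint blocks, and Drees and Neblung \cite{DN} for sliding blocks, obtain process convergence under bracketing or random entropy conditions. Drees and Kne\v zevi\'c \cite{DK} compare random and deterministic thresholds for specific estimators of the spectral tail process. Buritic\'a and Wintenberger \cite{BW} study disjoint $\ell^p$-blocks estimators and assume that $s\mapsto H_s$ is monotone. Scheffel, Oesting and Stupfler \cite{SOS} treat extremograms under long memory, for sets with nested dilations.

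For i.i.d.\ data it is classical to avoid empirical processes by conditioning on the order statistic, which makes the exceedances i.i.d.; see for example \cite{BDV}. Lemma~\ref{lem:cross} is our substitute for this under dependence. Its proof borrows the Calder\'on--Zygmund stopping argument from harmonic analysis.

\paragraph{Unbounded functionals.}
At deterministic thresholds these are allowed in \cite{DR,DN} under moment conditions. Chen and Kulik \cite{ChK1} study them in detail for disjoint blocks. In \cite{ChK2} they expand the difference between the sliding and disjoint blocks statistics, at deterministic thresholds and for functionals that vanish near zero in the uniform norm. Where it applies, their expansion is more precise than \eqref{eq:equiv}.

\subsection{Open questions}
We do not claim that $\cM$ is optimal. It is used only at deterministic thresholds, in Proposition~\ref{prop:det}. It would also be interesting to find a version of Theorem~\ref{thm:transfer} for series that are not absolutely regular. By Theorem~\ref{thm:sharp}, the strong mixing assumption $\cM$ is not enough for this.

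\section{Proofs}\label{sec:proofs}
Sections~\ref{sec:mix}--\ref{sec:det} deal with deterministic thresholds. Theorem~\ref{thm:transfer} is proved in Sections~\ref{sec:local}--\ref{sec:transfer} and Theorem~\ref{thm:main} in Section~\ref{sec:mainproof}. The counterexamples come last.

We omit the index $n$ from $r,u,w,k$ and write $\kappa=\sqrt k$. Three standard facts are used \cite{Br}.
\begin{itemize}
\item Complex variables bounded by $1$ and separated by a lag $j$ have covariance at most $16\am_j$ in modulus.
\item The joint law of variables separated by a lag $j$ is within $\beta_j$ of the product of their laws, in total variation.
\item The coefficients of countably many independent sequences, taken together, are at most the sum of their individual coefficients. In particular, $(\bX_j,U_j)$ has the same coefficients as $\bX$.
\end{itemize}

\subsection{Consequences of the mixing assumption}\label{sec:mix}
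In Sections~\ref{sec:mix}--\ref{sec:det} we assume $\cR$, $\cS$ and $\cM$, but not $\cB$.
\begin{lemma}\label{lem:cf}
Let $m=m_n\le n$, $mw\to\infty$ and $v\le m/r+2$. For $1\le j\le v$, let $\xi_j$ be a real function of $(\bX_t,U_t)$, $(j-1)r<t\le(j+1)r$. In case (ii) of $\cM$, assume $\max_j\|\xi_j\|_\infty=O(r)$. Then, for fixed $t$ and $\lambda=t/\sqrt{mw}$,
\begin{equation}\label{eq:cf}
\Big|\E e^{i\lambda\sum_j\xi_j}-\prod_j\E e^{i\lambda\xi_j}\Big|\le\lambda^2\sum_{0<j-l\le2}\big(\E|\xi_l\xi_j|+\E|\xi_l|\,\E|\xi_j|\big)+o(1)\;.
\end{equation}
Moreover, for $\eta>0$,
\begin{equation}\label{eq:cheb}
\limsup_n\pr\Big(\Big|\sum_j(\xi_j-\E\xi_j)\Big|>\eta\sqrt{mw}\Big)\le\frac{\cst}{\eta^2}\limsup_n\frac{\max_j\E\xi_j^2}{rw}\;.
\end{equation}
\end{lemma}
\begin{proof}
Put $e_j=\exp\{i\lambda(\xi_1+\dots+\xi_j)\}$, with $e_j=1$ for $j\le0$. The left side of \eqref{eq:cf} is at most $\sum_j|\cov(e_{j-1},e^{i\lambda\xi_j}-1)|$. Write
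\[
e_{j-1}=e_{j-3}+\sum_{l=j-2}^{j-1}e_{l-1}(e^{i\lambda\xi_l}-1)\;.
\]
The last two terms produce the sum in \eqref{eq:cf}. In case (i), the terms $e_{j-3}$ contribute at most $16v\am_r\to0$. In case (ii), expand $e_{j-3}=1+\sum_{l\le j-3}e_{l-1}(e^{i\lambda\xi_l}-1)$. The contribution is then at most
\[
\cst\,v\lambda^2r^2\sum_{h\ge1}\am_{hr}\le\frac{\cst\,t^2}{w}\sum_{j\ge[r/2]}\am_j\to0\;.
\]
Now apply \eqref{eq:cf} to the centred variables. The characteristic function $\varphi$ of their normalized sum $Z$ satisfies $|\varphi(t)-1|\le\cst\,t^2\max_j\E\xi_j^2/(rw)+o(1)$. The inequality $\pr(|Z|>\eta)\le\frac\eta2\int_{-2/\eta}^{2/\eta}|1-\varphi(t)|\,dt$ gives \eqref{eq:cheb}.
\end{proof}

For a functional $f$ we apply the lemma to $\xi_j=\sum_{i\in I,\,(j-1)r\le i<jr}\omega_if(W_i)$. These weights add up to at most $1$, so
\begin{equation}\label{eq:group}
\E\xi_j^2\le rw\,\cmn(f^2)\;.
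\end{equation}
The same applies to functions of the windows of $(\bX_j,U_j)$.

\begin{lemma}\label{lem:cut}
For each $\epsilon>0$, $\pi_n:=\pr(\bX^*_{1-r,0}>\epsilon u,\ \bX^*_{1,r}>\epsilon u)=o(rw)$.
\end{lemma}
\begin{proof}
In both cases of $\cM$ we have $\am_{[r/2]}=o(rw)$. The event requires exceedances at times $t\le0<t'$. The cases $t\le-[r/2]$ and $t'>[r/2]$ each have probability at most $(r\overline F(\epsilon u))^2+\am_{[r/2]}=o(rw)$. Otherwise $|t|<t'-t\le r$, which has probability at most
\[
\sum_{h=0}^{r-1}\pr(|\bX_0|>\epsilon u,\ \bX^*_{h+1,r}>\epsilon u)\;.
\]
This is $o(rw)$ by $\cS$.
\end{proof}

\subsection{Approximation of cluster functionals}
Let $\mathcal A_0$ be the class of functionals $G$ as in \eqref{eq:vague} that satisfy $G=G\circ T_\epsilon$ for some $\epsilon>0$.
\begin{lemma}\label{lem:approx}
Let $H$ be as in Theorem~\ref{thm:main} and let $\eta>0$. There exist $G\in\mathcal A_0$, $\delta>0$ and a measurable $R\ge\sup_{|s-1|\le\delta}|H_s-G|$ such that
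\[
\limsup_n\cmn(R+R^2)\le\eta\;,\qquad\cm(|H-G|+|H-G|^2)\le\eta\;.
\]
In particular, $\cmn(H_{s_n})\to\cm(H)$ whenever $s_n\to1$.
\end{lemma}
\begin{proof}
Write $\|\cdot\|=\|\cdot\|_p$ and $\overline\nu(f)=\cm(f)+\limsup_n\cmn(f)$. For all $c>0$ we have $\overline\nu(\|\bx\|>c)<\infty$, and $\overline\nu(\|\bx-T_\epsilon\bx\|>c)\to0$ as $\epsilon\to0$. This is clear for $p=\infty$ and follows from ANSJB for $p=1$.

Call $f$ \emph{regular} if it is bounded, Lipschitz, shift-invariant and zero on a ball $\{\|\bx\|\le c\}$. For such $f$ and every $c'>0$,
\[
|f-f\circ T_\epsilon|\le\cst\,\big(c'\ind{\|\bx\|>c}+\ind{\|\bx-T_\epsilon\bx\|>c'}\big)\;,
\]
so $\overline\nu(|f-f\circ T_\epsilon|)\to0$ as $\epsilon\to0$. By homogeneity, $\cm$-almost no $\bx$ has a coordinate of norm $\epsilon$. Hence $f\circ T_\epsilon\in\mathcal A_0$, and \eqref{eq:vague} gives $\cmn(f)\to\cm(f)$.

Suppose first that $|H|\le A$, and let $c$ be as in (H1). For $\lambda\ge2A/c$, the functions
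\[
H^+(\bx)=\sup_{\by}\{H(\by)-\lambda\|\bx-\by\|\}\;,\qquad H^-(\bx)=\inf_{\by}\{H(\by)+\lambda\|\bx-\by\|\}
\]
are regular and vanish for $\|\bx\|\le c/2$. They satisfy $H^-\le H\le H^+$ and converge to $H$ at its continuity points as $\lambda\to\infty$. If $|s-1|\le\delta\le1/2$, then
\[
|H^\pm_s-H^\pm|\le\psi\;,\qquad\psi(\bx)=\min\{2A,\,4\lambda\delta(\|\bx\|-c/8)_+\}\;,
\]
and $\psi$ is regular. Take $G=H^+\circ T_\epsilon$ and $R=H^+-H^-+\psi+|H^+-G|$. Then $|H_s-G|\le R\le6A$. By dominated convergence, $\overline\nu(R)$ is as small as we wish if we choose $\lambda$ large and then $\delta$ and $\epsilon$ small. This proves the lemma for bounded $H$.

In general, let $H^A$ be $H$ truncated at $\pm A$, with $A\ge1$. Then $|H_s-H^A_s|\le\overline H\ind{\overline H>A}$. Apply the bounded case to $|H^{A'}-H^A|+|H^{A'}-H^A|^2$ and let $A'\to\infty$. This gives
\[
\cm(|H-H^A|+|H-H^A|^2)\le2\limsup_n\cmn(\overline H{}^2\ind{\overline H>A})\;.
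\]
Choose $A$ large, approximate $H^A$ as above, and add $\overline H\ind{\overline H>A}$ to $R$.
\end{proof}

\subsection{Deterministic thresholds}\label{sec:det}
\begin{proposition}\label{prop:det}
Let $H$ be as in Theorem~\ref{thm:main}, and let $m=m_n\le n$ with $mw\to\infty$.
\begin{enumerate}
\item[(a)] $S_{[0,m)}(H)/\sqrt{mw}\dto\mathcal N(0,\cm(H^2))$, and the sliding and disjoint versions of $S_{[0,m)}(H)$ differ by $o_P(\sqrt{mw})$.
\item[(b)] Condition (D2) holds.
\item[(c)] If $p_n\sim w$, then $N_m(p_n)-mp_n=S_{[0,m)}(\exc)+o_P(\sqrt{mw})$. Hence (D1) holds with $\sigma^2=\cm(\exc^2)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Lemma~\ref{lem:approx}, \eqref{eq:cheb} and \eqref{eq:group}, it suffices to treat $G\in\mathcal A_0$. Let $G=G\circ T_\epsilon$.

For disjoint blocks take $\xi_j=G(W_{(j-1)r})$. By Lemma~\ref{lem:cut} and $\am_r=o(rw)$, each summand on the right of \eqref{eq:cf} is $o(rw)$. So the $\xi_j$ may be treated as independent. They are bounded, with variance $rw\{\cm(G^2)+o(1)\}$, and Lindeberg's theorem applies.

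For sliding blocks write $G[a,b]=G(\bX_{a+1,b}/u)$, with $G[a,a]=0$. Fix $0\le h<r$ and put $t_j=(j-1)r+h$. Define $\Delta_{j,h}$ and $\Delta'_{j,h}$ by
\begin{align*}
G[t_j,t_{j+1}]&=G[t_j,jr]+G[jr,t_{j+1}]+\Delta_{j,h}\;,\\
G[(j-1)r,jr]&=G[(j-1)r,t_j]+G[t_j,jr]+\Delta'_{j,h}\;.
\end{align*}
Each defect is bounded. It vanishes unless both pieces contain an exceedance of $\epsilon u$, so its second moment is $O(\pi_n)$. Subtract the two lines, sum over $j\le m/r$ and average over $h$. The terms $G[jr,t_{j+1}]-G[(j-1)r,t_j]$ telescope. Thus, up to bounded terms, the two uncentred sums differ by $\sum_jr^{-1}\sum_h(\Delta_{j,h}-\Delta'_{j,h})$. After centring, this is $o_P(\sqrt{mw})$ by \eqref{eq:cheb} and Lemma~\ref{lem:cut}.

(b) Lemma~\ref{lem:approx}, with $\eta$ tending to zero slowly, gives $R_n\ge\sup_{|s-1|\le\delta_n}|H_s-H|$ such that $\cmn(R_n+R_n^2)\to0$. In case (ii) of $\cM$ we may truncate $R_n$ so that it is $O(r)$ on blocks of length $r$. Now apply \eqref{eq:cheb} with $m=n$, and \eqref{eq:group}.

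(c) Choose $\delta_n\to0$ with $\overline F(u(1+\delta_n))\le p_n\le\overline F(u(1-\delta_n))$. The number of $j\in(i,i+r]$ with $U_j\le p_n$ differs from $\exc(W_i)$ by at most $(\exc_{1-\delta_n}-\exc_{1+\delta_n})(W_i)$. By the proof of (b) for $\exc$, together with \eqref{eq:cheb}, the centred sliding sums of these two quantities differ by $o_P(\sqrt{mw})$. The sliding sum of the first has mean $mp_n$, and it equals $N_m(p_n)$ outside an event of probability at most $2rp_n\to0$.
\end{proof}

\subsection{The law of the number of exceedances}\label{sec:local}
In Sections~\ref{sec:local}--\ref{sec:transfer} we work under the assumptions of Theorem~\ref{thm:transfer}. For fixed $C>0$ let
\[
\mathcal P_n=\{p:|np-k|\le C\kappa\}\;.
\]
We first show that, apart from a vanishing mass, the law of $N_m(p)$ is spread out at the Gaussian scale. It is important below that the constant $K$ is fixed while this mass tends to zero.
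\begin{lemma}\label{lem:local}
For each $C$ there is $K<\infty$ such that
\[
\sup_{p\in\mathcal P_n}\max_{1\le m\le n}\sum_{l}\Big(\pr(N_m(p)=l)-\frac K{\sqrt{mw}}\Big)_+\to0\;.
\]
\end{lemma}
\begin{proof}
Let $\mu_m$ be the law of $N_m(p)$ and $\varphi_m$ its characteristic function. All estimates hold for large $n$, uniformly in $p\in\mathcal P_n$. Dropping the first $r$ terms from the second of two adjacent sums gives
\begin{equation}\label{eq:conv}
\|\mu_{m+m'}-\mu_m*\mu_{m'}\|_1\le\gamma_n:=2\beta_r+8rw\to0\;.
\end{equation}

\emph{Step 1.} Choose $\tau$ with $e^{-\sigma^2\tau^2/8}<1/4$. There is $M_0\ge1$ such that
\[
|\varphi_m(t/\sqrt{mw})|\le1/4\quad\text{if } n\ge M_0,\ \ M_0/w\le m\le n,\ \ \tau/2\le|t|\le\tau\;.
\]
Otherwise a sequence of violations would contradict (D1), since characteristic functions converge locally uniformly.

Put $\tau_0=\tau/\sqrt{M_0+1}$. If $\tau/\sqrt{mw}\le|t|\le\tau_0$, then $m'=[\tau^2/(t^2w)]$ satisfies $M_0/w\le m'\le m$ and $\tau/2\le|t|\sqrt{m'w}\le\tau$. By \eqref{eq:conv},
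\begin{equation}\label{eq:half}
|\varphi_m(t)|\le|\varphi_{m'}(t)|+\gamma_n\le1/2\;.
\end{equation}

\emph{Step 2.} Let $\rho=\sqrt{7/8}$ and $\mathcal T=\{t\in[-\pi,\pi]:|\varphi_m(t)|>\rho\}$. The inequality $1-\cos(a-b)\le2(1-\cos a)+2(1-\cos b)$, applied to the symmetrized variable, gives $|\varphi_m(t-t')|^2\ge1/2$ for $t,t'\in\mathcal T$. By \eqref{eq:half}, any interval of length $\tau_0$ meets $\mathcal T$ in a set of diameter at most $\tau/\sqrt{mw}$. Hence $\mathcal T$ has measure at most $2\pi K_1/\sqrt{mw}$, with $K_1$ a constant.

\emph{Step 3.} Choose an integer $M\ge4$ with $6\sqrt M\rho^{M-3}\le1$, and put $K=\max(1,6K_1\sqrt M)$. Write $\mu_m=g+e$ with $g=\min(\mu_m,K/\sqrt{mw})$, and let $e_m$ be the mass of $e$. Then
\[
\mu_m^{*M}=g*g*(g+3e)*\mu_m^{*(M-3)}+e*e*(3g+e)*\mu_m^{*(M-3)}\;.
\]
The second term has mass at most $3e_m^2$. By Fourier inversion, and by Parseval's identity on the complement of $\mathcal T$, the first term is bounded pointwise by
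\[
\frac3{2\pi}\int_{-\pi}^\pi|\widehat g|^2|\varphi_m|^{M-3}\le\frac{3(K_1+\rho^{M-3}K)}{\sqrt{mw}}\le\frac K{\sqrt{Mmw}}\;.
\]
With \eqref{eq:conv} this gives $e_{Mm}\le3e_m^2+M\gamma_n$. Since $e_1=0$ and $12M\gamma_n\le1$, induction yields $e_m\le2M\gamma_n$ for all powers $m$ of $M$ up to $n$. For $M^i<m<M^{i+1}$, apply \eqref{eq:conv} to $M^i$ and $m-M^i$, and replace $K$ with $K\sqrt M$.
\end{proof}

\subsection{The order statistic avoids small sets}
We order indices by the value of $U_j$, breaking ties by the index.
\begin{lemma}\label{lem:cross}
Let $n/5\le m\le n/4$. Take four independent copies of $(\bX_j,U_j)_{1\le j\le m}$, indexed by disjoint sets $I_1,\dots,I_4$, and let $J$ be the $(k+1)$-th index of their union. Let $\mathsf B\subset\{j\in I_1\cup I_2:U_j\in\mathcal P_n\}$ be a random set that depends only on the first two copies. If $\#\mathsf B=o_P(\kappa)$, then $\pr(J\in\mathsf B)\to0$.
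\end{lemma}
\begin{proof}
\emph{Step 1: two independent paths.} For $x\in\Z$ let $L_a(x)=\#\{j\in I_a:nU_j\le x\}$, and put $L=L_1+L_2$ and $L'=L_3+L_4$. The sets
\begin{align*}
\Gamma&=\{(x,l)\in\Z^2:L(x-1)\le l\le L(x)\}\;,\\
\Gamma'&=\{(x,l)\in\Z^2:L'(x-1)\le k+1-l\le L'(x)\}
\end{align*}
are independent, infinite, nearest-neighbour paths. Let $Z\in\Z^2$ have first coordinate $\lceil nU_J\rceil$. Its second coordinate is the number of the first $k+1$ indices that lie in $I_1\cup I_2$. Then $Z\in\Gamma\cap\Gamma'$.

We have
\[
\ind{(x,l)\in\Gamma}\le\sum_{l'=L_1(x-1)}^{L_1(x)}\ind{L_2(x-1)=l-l'}+\sum_{l'=L_2(x-1)}^{L_2(x)}\ind{L_1(x)=l-l'}\;.
\]
In each sum the range is independent of the summands and has expected size at most $2$. The same holds for $\Gamma'$. Apply Lemma~\ref{lem:local} with $C+4$ in place of $C$. We obtain a constant $K$ and a deterministic measure $e$ on $\Z^2$, of total mass $|e|=o(\kappa)$, such that
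\begin{equation}\label{eq:occ}
\max\{\pr(z\in\Gamma),\pr(z\in\Gamma')\}\le K/\kappa+e(z)\quad\text{for } z=(x,l),\ |x-k|\le(C+3)\kappa\;.
\end{equation}

\emph{Step 2: heavy squares.} Consider the dyadic squares $D\subset\Z^2$, of side $\Delta=2^i\in[1,\kappa]$, that meet the strip $|x-k|\le C\kappa+1$. Let $3D$ be the concentric square of side $3\Delta$. Call $D$ \emph{heavy} if $e(3D)>K\Delta^2/\kappa$, and \emph{light} otherwise. A path that meets $D$ has at least $\Delta$ points in $3D$. So \eqref{eq:occ} gives
\begin{equation}\label{eq:light}
\max\{\pr(\Gamma\cap D\ne\emptyset),\pr(\Gamma'\cap D\ne\emptyset)\}\le10K\Delta/\kappa\quad\text{for light }D\;.
\end{equation}
Since $|e|=o(\kappa)$, the largest squares are light for large $n$. Every maximal heavy square $D$ therefore has a light parent. By independence of the paths,
\[
\pr(Z\in D)\le(20K\Delta/\kappa)^2\;.
\]
There are finitely many heavy squares. By Vitali's covering lemma there are heavy squares $D_i$, with the $3D_i$ disjoint, such that the $9D_i$ cover all of them. The maximal heavy squares are disjoint, so their total area is at most $81\sum_i\Delta_i^2\le81\kappa|e|/K$. Consequently
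\[
\pr(Z\text{ lies in a heavy square})\le\cst\,K|e|/\kappa\to0\;.
\]

\emph{Step 3.} For $j\in\mathsf B$ let $z_j=(\lceil nU_j\rceil,\ \text{rank of }j\text{ in }I_1\cup I_2)$. Suppose that $J=j$ and that $Z$ lies in no heavy square. Then $z_j=Z\in\Gamma'$, and the unit square $\{z_j\}$ is light. Condition on the first two copies and use \eqref{eq:light} with $\Delta=1$. This gives
\[
\pr(J\in\mathsf B)\le o(1)+\E\min\{1,10K\,\#\mathsf B/\kappa\}\to0\;.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}
Let $J$ be the $(k+1)$-th index among $1,\dots,n$, so that $\widehat u_n=Q(U_J)$. Since $\{U_J\le p\}=\{N_n(p)>k\}$, (D1) gives $nU_J=k+O_P(\kappa)$. It therefore suffices to fix $C$ and work on the event $\{U_J\in\mathcal P_n\}$.

By regular variation, $\delta_n=\sup_{p\in\mathcal P_n}|Q(p)/u-1|\to0$. Let $R_n$ be given by (D2), and put $f_p=H_{Q(p)/u}-H$, so that $|f_p|\le R_n$ for $p\in\mathcal P_n$. Fix $\eta>0$. By (D2),
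\begin{equation}\label{eq:pointwise}
\varepsilon_n:=\sup_I\ \sup_{f\in\{R_n\}\cup\{f_p:\,p\in\mathcal P_n\}}\pr(|S_I(f)|>\eta\kappa)\to0\;.
\end{equation}
For $A\ge A_0$ put $L=\lceil An/\kappa\rceil$. Then $r=o(L)$ and $Lw=O(\kappa)$. Condition $\cB$ gives a constant $C_0$, independent of $A$, with
\begin{equation}\label{eq:C0}
\limsup_n\,(n/L)\beta_L\le C_0/A\;.
\end{equation}

\emph{Step 1: short intervals are negligible.} We claim that for each $A$,
\begin{equation}\label{eq:short}
\max_{|I|\le4L}\ \sup_{p\in\mathcal P_n}|S_I(f_p)|=o_P(\kappa)\;.
\end{equation}
The argument is that of Ottaviani's inequality. Put $q=n-r+1$ and $P_m=S_{[0,m)}(R_n)$ for $m\le q$. Since $R_n\ge0$, the sequence $P_m$ can decrease by at most $(2L+r)w\cmn(R_n)=o(\kappa)$ in $2L$ steps.

Let $E_c$ be the event that $c$ is the first integer with $cL\le q$ and $P_{cL}>3\eta\kappa$. If $E_c$ occurs and $S_{[(c+2)L,q)}(R_n)\ge-\eta\kappa$, then $P_q>\eta\kappa$ for large $n$. These two events are separated by a lag of at least $L$. Hence
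\[
\varepsilon_n\ge\pr(P_q>\eta\kappa)\ge(1-\varepsilon_n)\,\pr\Big(\bigcup_cE_c\Big)-(n/L)\beta_L\;.
\]
Using the bound on decreases once more, we get $\limsup_n\pr(\max_mP_m>4\eta\kappa)\le C_0/A$. As $A$ and $\eta$ are arbitrary, $\max_mP_m=o_P(\kappa)$. The same argument in reversed time bounds $\max_m(P_q-P_m)$. Therefore $\max_m|P_m|=o_P(\kappa)$. Now \eqref{eq:short} follows from
\[
|S_I(f_p)|\le S_I(R_n)+2(|I|+r)w\,\cmn(R_n)\;.
\]

\emph{Step 2: four independent segments.} Let $m=[n/4]-r$ and $I_a=(a-1)[n/4]+\{1,\dots,m\}$ for $a=1,\dots,4$. With probability $1-O(rw)$, no index $j\le n$ outside these segments has $U_j\le2w$. In that case, on $\{U_J\in\mathcal P_n\}$, $J$ is also the $(k+1)$-th index of their union.

Let $D_a(p)$ be the part of $S(f_p)$ formed by the windows contained in $I_a$. By \eqref{eq:short}, $S(f_p)=\sum_aD_a(p)+o_P(\kappa)$ uniformly on $\mathcal P_n$. At a cost of $3\beta_r\to0$ in total variation, we may take the segments to be independent. Define
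\[
\mathsf B_{a,b}=\{j\in I_a:U_j\in\mathcal P_n,\ |D_b(U_j)|>3\eta\kappa\}\;.
\]
It remains to prove that $\pr(J\in\mathsf B_{a,b})\to0$ for all $a,b$. Each of these sets depends on at most two segments. By Lemma~\ref{lem:cross}, it suffices to show that $\#\mathsf B_{a,b}=o_P(\kappa)$.

\emph{Step 3: there are few exceptional indices.} If $a\ne b$, independence and \eqref{eq:pointwise} give $\E\,\#\mathsf B_{a,b}\le2C\kappa\varepsilon_n$.

Let $a=b$. Divide $I_a$ into at most $n/L$ consecutive cells of length at most $L$. For a cell $c$, write $D_a=D^-_c+D^0_c+D^+_c$. Here $D^-_c$ and $D^+_c$ collect the windows at distance more than $L$ to the left and to the right of $c$. The term $D^0_c$ involves at most $4L$ windows. By \eqref{eq:short}, with probability tending to one, $|D^0_c(p)|\le\eta\kappa$ for all $c$ and all $p\in\mathcal P_n$. On that event,
\[
\#\mathsf B_{a,a}\le\sum_c(Y_c^-+Y_c^+)\;,\qquad Y_c^\pm=\#\{j\in c:U_j\in\mathcal P_n,\ |D^\pm_c(U_j)|>\eta\kappa\}\;.
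\]
If the cell were independent of $D^\pm_c$, we would have $\E Y_c^\pm\le2C\kappa L\varepsilon_n/n$. Therefore
\[
\E\min\{1,Y_c^\pm/\kappa\}\le2CL\varepsilon_n/n+\beta_L\;.
\]
Summing over the cells and using \eqref{eq:C0}, we obtain $\limsup_n\E\min\{1,\#\mathsf B_{a,a}/\kappa\}\le2C_0/A$. Let $A\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
We first expand the order statistic, by the monotonicity argument of Ghosh \cite{Gh}. Put $Z_n=S(\exc)/\kappa$, which is tight. By Proposition~\ref{prop:det}(c), for each fixed $t$,
\[
N_n\big((k+t\kappa)/n\big)=k+(t+Z_n)\kappa+o_P(\kappa)\;.
\]
Use this on a finite grid of values of $t$, together with $\{U_J\le p\}=\{N_n(p)>k\}$, and let the grid become fine and wide. This gives $nU_J=k-S(\exc)+o_P(\kappa)$. In particular $\widehat u_n/u\pto1$. The difference $U_J-\overline F(\widehat u_n)$ lies between $0$ and the mass of the atom at $\widehat u_n$. By \eqref{eq:atoms},
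\begin{equation}\label{eq:bahadur}
n\overline F(\widehat u_n)=k-S(\exc)+o_P(\kappa)\;.
\end{equation}

Let $\widehat\theta$ be either $\slb(H)$ or $\djb(H)$, with the corresponding weights. Since $r\sum_{i=0}^{n-r}\omega_i=n+O(r)$,
\[
k\widehat\theta=S(H_s)\big|_{s=\widehat u_n/u}+\{n+O(r)\}\,\overline F(\widehat u_n)\,\theta_n(\widehat u_n)\;.
\]
By Proposition~\ref{prop:det} and Theorem~\ref{thm:transfer}, the first term is $S(H)+o_P(\kappa)$. By Lemma~\ref{lem:approx}, $\theta_n(\widehat u_n)\pto\cm(H)$. With \eqref{eq:bahadur} we get
\[
\kappa\{\widehat\theta-\theta_n(\widehat u_n)\}=\kappa^{-1}S(H-\cm(H)\exc)+o_P(1)\;.
\]
Proposition~\ref{prop:det}(a), applied to $H-\cm(H)\exc$, now gives \eqref{eq:clt} and \eqref{eq:equiv}. The last assertion follows from $\widehat u_n/u\pto1$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
We arrange that all observations very close to the threshold belong to a few runs of equal values. Each run slightly tilts the law of the exceedances that follow it. The tilt is almost invisible to the strong mixing coefficients, but $H$ detects it when the threshold equals the value of the run.

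\emph{Step 1: parameters.} We use sample sizes $n_1<n_2<\cdots$. A subscript $m$ on $k,\kappa,w,r$ refers to $n_m$. Put
\begin{gather*}
t_m=\log(1/w_m)\;,\qquad V_m=[t_m-m/\kappa_m,\,t_m+m/\kappa_m]\;,\qquad B_m=[t_m+1,\,t_m+2]\;,\\
c_m=[\kappa_m/m^2]\;,\qquad L_m=\lceil4^{m^2}n_m/\kappa_m\rceil\;,\qquad\epsilon_m=2^{-m^2}\;.
\end{gather*}
By \eqref{eq:slow} we can choose $n_m$ inductively so that, with $t_0=0$,
\begin{gather*}
t_m\ge t_{m-1}+6\;,\qquad\kappa_m\ge8^{m^2}\;,\qquad[r_m/2]\ge\max_{l<m}L_l\;,\\
\kappa_mb_{L_m}\ge96\cdot2^mm^34^{m^2}\;.
\end{gather*}
Let $P$ be the standard exponential law, and let $P^V_m$ and $P^B_m$ be $P$ conditioned on $V_m$ and on $B_m$. Put $p_m=P(V_m)\le3mw_m/\kappa_m$ and $p=\sum_mp_m$. Define $q_m$ and $\pi_m$ by
\[
q_m=\frac{p_m}{1-\sum_{l>m}p_l}=1-(1-\pi_m)^{c_m}\;.
\]
Then $\sum_mq_m\le1/4$ and
\begin{equation}\label{eq:par}
q_m\le\frac{6mw_m}{\kappa_m}\;,\qquad q_mc_m\le\frac{6w_m}m\;,\qquad\pi_m\le\frac{24m^3}{n_m}\;,\qquad2\pi_mL_m\le2^{-m}b_{L_m}\;.
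\end{equation}
Let $\Lambda_m$ be large frequencies, to be chosen inductively in Steps 3 and 5. Centre the kernel $\cos(\Lambda_m(z-y)^2)$ in each variable with respect to $P^B_m(dz)P^V_m(dy)$. Call the result $\chi_m$, and put $f_m=1+\chi_m/4$. Then $0\le f_m\le2$, and $f_m$ integrates to $1$ in each variable.

\emph{Step 2: the series.} For each scale $m$, independently, do the following. Mark each integer independently with probability $\pi_m$, and give the marks i.i.d.\ labels with law $P^V_m$. For $j\in\Z$, let $i\le j$ be the last mark and $y$ its label. Call $j$ \emph{$m$-frozen} if $j-i<c_m$, and \emph{$m$-tilted} if $j-i<L_m$. Given the marks and labels, draw independent variables $z^{(m)}_j$, with law $f_m(z,y)P^B_m(dz)$ if $j$ is $m$-tilted and law $P^B_m$ otherwise.

Let $E_j$ be i.i.d., independent of all this, with law $P$ conditioned on the complement of $\bigcup_mV_m$. Almost surely, each $j$ is frozen at finitely many scales. If there is at least one, let $\log X_j$ be the corresponding label at the largest such scale. Otherwise call $j$ \emph{free}, and put $\log X_j=z^{(m)}_j$ if $E_j\in B_m$ for some $m$, and $\log X_j=E_j$ if not.

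The series is stationary. The largest frozen scale equals $m$ with probability $q_m\prod_{l>m}(1-q_l)=p_m$. Given the positions of the marks, $z^{(m)}_j$ has law $P^B_m$. Hence $\log X_j$ has law $P$.

\emph{Step 3: mixing.} The variable $X_j$ is a function of $E_j$ and of the pairs $Z^{(m)}_j$, $m\ge1$, made of $z^{(m)}_j$ and the label if $j$ is $m$-frozen (a dummy symbol if not). We bound the coefficients of each sequence $Z^{(m)}$ and add them. They vanish at lags $j\ge L_m$.

Fix $m$ and omit it. Given the past of the marks, labels and $z_t$ up to time $0$, the future has one fixed law $\pr_0$ unless there is a mark in $(-L,0]$. So the $\beta$-coefficients of $Z^{(m)}$ are at most $2\pi L$. By \eqref{eq:par},
\[
\beta_j\le\sum_{m:L_m>j}2^{-m}b_{L_m}\;,
\]
which is at most $b_j$ and tends to zero.

For strong mixing, let $F$ be an event determined by the marks, labels and $z_t$ at times $t\ge1$. Suppose that the last past mark lies in $(-L,0]$ and has label $y$. The conditional law of these future variables then has density $\prod_tf(z_t,y)$ with respect to $\pr_0$. The product runs over the fewer than $L$ future indices tilted by that mark. Telescope $\prod_tf(z_t,y)-1$, and in the $t$-th term fix all variables except $z_t$ and $y$. This gives
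\[
\E\big|\pr(F\mid\text{past})-\pr_0(F)\big|\le L2^L\sup_{|\phi|,|\psi|\le1}\Big|\iint\phi(z)\psi(y)\cos(\Lambda(z-y)^2)\,P^B(dz)P^V(dy)\Big|\;.
\]
We have $e^{i\Lambda(z-y)^2}=e^{i\Lambda z^2}e^{-2i\Lambda zy}e^{i\Lambda y^2}$, and both laws have bounded densities. By Plancherel's theorem, the supremum is $O(\Lambda^{-1/2})$. Take $\Lambda_m$ so large that the right side is at most $w_m/(mL_m)$.

An event in $\sigma(Z_t,t\ge j)$ is of the form $F$ if $j\ge c$. For $1\le j<c$, it coincides with such an event unless there is a mark in $(-c,0]$. The strong mixing coefficients of $Z^{(m)}$ therefore add up to at most $w_m/m+2\pi_mc_m^2=O(w_m/m)$. Scales $l<m$ do not contribute at lags $j\ge[r_m/2]$. Hence $\sum_{j\ge[r_m/2]}\am_j=O(w_m/m)$, which gives $\cM$(ii) along $n_m$ for the functional defined in Step 5.

\emph{Step 4: anticlustering.} Given all marks and labels, the $X_j$ are independent, and a free $\log X_j$ has density at most $4e^{-z}$. Put $q(t)=\sum_{l:t_l+1>t}q_l$, which is $o(e^{-t})$. For $j\ge1$,
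\[
\pr(\log X_0>t,\log X_j>t)\le\{4e^{-t}+q(t)\}^2+\sum_{l:t_l+1>t}q_l\ind{j<c_l}\;.
\]
The right side is $o(e^{-t})$, so the series is regularly varying with $Y_j=0$ for $j\ne0$. At $t=t_m+O(1)$, its sum over $j\le r_m$ is $O(r_mw_m^2+w_m/m)=o(w_m)$. Thus $\cS$ holds along $n_m$.

\emph{Step 5: the functional.} Let $\phi$ be Lipschitz, with $0\le\phi\le1$, equal to $1$ on $[1/2,5/2]$ and to $0$ outside $(1/4,3)$. Put
\begin{equation}\label{eq:g}
g(t)=\phi(t)\sum_{l\ge1}\epsilon_l\cos(\Lambda_lt^2)\;,\qquad h(x)=g(\log x)\ind{x>1}\;.
\end{equation}
Then $H(\bx)=\sum_jh(x_j)$ is continuous and $|H|\le\exc$, so $H\in\mathcal H_\infty$. For $x\ge1$ we have $\theta_n(x)=\int g(t)e^{-t}dt=\cm(H)$. Proposition~\ref{prop:det} gives (D1) and (D2).

For $y,y'\in V_m$ define
\[
\Psi(y,y')=\int g(z-y)\{f_m(z,y')-1\}\,P^B_m(dz)\;.
\]
Here $\phi(z-y)=1$. The terms $l>m$ of $g$ contribute at most $\sum_{l>m}\epsilon_l\le4^{-m}\epsilon_m$. By the Riemann--Lebesgue lemma, as $\Lambda_m\to\infty$ the terms $l\le m$ converge to $\epsilon_m/8$ if $y=y'$, and to $0$ if $y\ne y'$. So we can also require of $\Lambda_m$ that, for independent $y,y'$ with law $P^V_m$, with probability at least $1-m^{-9}$,
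\begin{equation}\label{eq:Psi}
\Psi(y,y)\ge(1/8-2\cdot4^{-m})\epsilon_m\;,\qquad|\Psi(y,y')|\le2\cdot4^{-m}\epsilon_m\;.
\end{equation}

\emph{Step 6: divergence.} Let $n=n_m$, omit the index $m$ from $k,\kappa,w,L$, and put $\Sigma(y)=\sum_{j=1}^ng(\log X_j-y)$. The following statements hold with probability tending to one.
\begin{enumerate}
\item[(a)] By (D1), $\log\widehat u_n=t_m+O_P(1/\kappa)$ lies in $V_m$. It is therefore the label of a mark of scale $m$ in $(-L,n]$. None of the first or last $r_m$ observations exceeds $u_n$, so $k\slb(H)=\Sigma(\log\widehat u_n)$.
\item[(b)] By \eqref{eq:par}, there are at most $m^4$ such marks. They lie in $(0,n-L]$ and are at least $L$ apart. Their labels satisfy \eqref{eq:Psi}, for each label and each pair of distinct labels.
\item[(c)] Each of these marks tilts at least $L/4$ free indices.
\end{enumerate}
To see (c), fix any set of scales. The indicators of being frozen at none of them have covariance at most $\sum_lq_l\ind{j<c_l}$ at lag $j$, and this is summable in $j$. By Chebyshev's inequality, at most $L/2$ of the $L$ indices tilted by a given mark are frozen at other scales, except with probability $O(1/L)$. At most $c_m\le L/4$ of them are $m$-frozen. The same covariance bound shows that the number $N$ of free indices in $[1,n]$ is $n(1-p)+O_P(\sqrt n)$.

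Now condition on all marks and labels. For $y\in V_m$, only free indices contribute to $\Sigma(y)$. Its conditional variance is at most $4k$, and its conditional mean is
\[
\frac{Ne^{-y}\cm(H)}{1-p}+\frac{P(B_m)}{1-p}\sum_{j\le n\text{ free and }m\text{-tilted}}\Psi(y,y_j)\;,
\]
where $y_j$ is the label of the mark that tilts $j$. The first term is $k\cm(H)+O_P(m\kappa)$, uniformly in $y$. If $y$ is one of the labels in (b), then by (b) and (c) the second term is at least
\[
\cst\,w\epsilon_mL\big\{\tfrac14(\tfrac18-2\cdot4^{-m})-2m^44^{-m}\big\}\ge\cst\,2^{m^2}\kappa
\]
for large $m$. By Chebyshev's inequality, with probability tending to one $\Sigma(y)$ is within $m^3\kappa$ of its conditional mean for all these labels at once. By (a), $\kappa\{\slb(H)-\cm(H)\}\ge\cst\,2^{m^2}$ with probability tending to one.

Finally, suppose that $jb_j$ is unbounded. Choose rapidly increasing $j_i\ge i^3$ with $j_ib_{j_i}\ge i^3$, and put $x_i=[j_i/i^2]$. Set $k_n=x_i^2$ for $n=ix_i^2$, and $k_n=[\sqrt n]$ for other $n$. For $n=ix_i^2$ and $i\ge A$ we have $An/\sqrt{k_n}\le j_i$ and $\sqrt{k_n}\,b_{j_i}\ge i/2$. So \eqref{eq:slow} holds, and we can take $r_n=[\sqrt{n/k_n}]$. \qed

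\subsection{Proof of Proposition~\ref{prop:nottight}}
Define $h$ by \eqref{eq:g}, and keep the notation $t_m$, $B_m$ and $\Sigma(y)$. The assumptions of Theorem~\ref{thm:main} hold for any choice of frequencies. Given $\Lambda_1,\dots,\Lambda_{m-1}$, choose $n=n_m$ with $\kappa\ge8^{m^2}(1+\sum_{l<m}\Lambda_l)$. Let $\mathcal Y=[t_m,t_m+1/\kappa]$ and $z_j=\log X_j$.

Almost surely, every nontrivial integer combination of the $(z_j-y)^2$, $j\le n$, is a nonconstant polynomial in $y$. Let $y$ be uniform on $\mathcal Y$. By Weyl's criterion, the phases $\Lambda(z_j-y)^2$ modulo $2\pi$ become jointly uniform as $\Lambda\to\infty$. So we can choose $\Lambda_m$ such that $|\int\phi(t)\cos(\Lambda_mt^2)e^{-t}dt|\le1/m$ and such that, with probability at least $1-1/m$, some $y\in\mathcal Y$ satisfies
\[
\cos(\Lambda_m(z_j-y)^2)\ge1/2\quad\text{for all }j\le n\;.
\]
At this $y$, the $m$-th term of $g$ contributes at least $\epsilon_m(\frac12\#\{j\le n:z_j\in B_m\}-k/m)$ to the centred sum $\Sigma(y)-ne^{-y}\cm(H)$. This is at least $\cst\,\epsilon_mk$ with probability tending to one.

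Uniformly on $\mathcal Y$, the terms $l>m$ contribute $O_P(4^{-m}\epsilon_mk)$. The terms $l<m$ form a function with Lipschitz constant $O(1+\sum_{l<m}\Lambda_l)$, so they contribute $O_P(\kappa(1+\sum_{l<m}\Lambda_l))$. Both are $o_P(\epsilon_mk)$. With $s=e^{y-t_m}$, the centred sum differs from $S(H_s)$ by $o_P(1)$, uniformly on $\mathcal Y$. Since $\epsilon_mk/\kappa\to\infty$, the result follows. \qed

\end{document}
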